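\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\irr}{\mathfrak{b}}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ins}{\triangleleft}

\title{Symmetries of gap-insertion bialgebras\\
and the universality of block substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

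\begin{document}
\maketitle

\begin{abstract}
Ebrahimi-Fard, Foissy, Kock and Patras proved that the block-substitution
bialgebra of noncrossing partitions coacts on the gap-insertion bialgebra,
compatibly with half-shuffles. We show that their coaction is universal: up to
conjugation by a character, every automorphism of the gap-insertion bialgebra
is a block substitution. No grading is assumed. For the unshuffle Hopf algebra,
block substitutions are exactly the automorphisms that preserve the degree, but
there are others. The full automorphism group is an iterated semidirect product
of the block substitutions, a one-parameter group of translations, and a
degree-raising group. We deduce the universal coaction among those that do not
raise the degree, and show that none exists without this restriction. The
results hold for arbitrary set partitions too, where the universal bialgebra is
strictly larger than that of block substitution.
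\end{abstract}

\tableofcontents

\section{Introduction}

Free cumulants can be obtained from moments by M\"obius inversion in the
lattice of noncrossing partitions, following Speicher~\cite{Speicher}, or by
solving a half-shuffle fixpoint equation, following Ebrahimi-Fard and
Patras~\cite{EFP}. Ebrahimi-Fard, Foissy, Kock and Patras~\cite{EFKP} related
the two methods by means of two operads. Insertion into gaps gives a bialgebra
$\NN_0$, whose connected quotient $\NN$ is an unshuffle Hopf algebra.
Substitution into blocks gives a commutative bialgebra $\BB$, in which
M\"obius inversion takes place. Their main result
\cite[Theorems 5.1.1 and 5.1.2]{EFKP} says that
\begin{equation}\label{eq:rho}
  \rho(P)=\sum_{P\leq Q}Q\otimes P/Q
\end{equation}
makes $\NN_0$ a bialgebra, and $\NN$ an unshuffle Hopf algebra, in the category
of $\BB$-comodules. Every character of $\BB$ thus yields an endomorphism of the
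shuffle structure.

This leaves open whether $\BB$ is one coacting bialgebra among many, or is
determined by gap insertion. We settle the question for both theorems.

\medskip

For $\NN_0$, the only further symmetries are the inner ones. Over any
commutative algebra of coefficients, an endomorphism of $\NN_0$ fixing the
empty partition is uniquely the composite of a block substitution and the
conjugation by a character (Theorem~\ref{thm:bialg}). In particular
\[
  \Aut(\NN_0)\cong G_{\NN}\rtimes G_{\BB},
\]
where $G_\NN$ and $G_\BB$ are the groups of invertible characters. It follows
that $\BB$, with its coproduct and the coaction \eqref{eq:rho}, is the
universal commutative bialgebra coacting on $\NN_0$ so as to preserve the
degree and the empty partition (Theorem~\ref{thm:univ0}).

One would expect $\BB$ to account for all symmetries of the unshuffle Hopf
algebra $\NN$ as well. This turns out to be false. In $\NN$ the empty gaps are
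no longer recorded, and the degree is no longer intrinsic. We prove in
Theorem~\ref{thm:aut} that
\[
  \Aut(\NN,\Delta_\prec,\Delta_\succ)\cong
  (\K,+)\rtimes(\Gamma_+\rtimes G_\BB).
\]
The factor $(\K,+)$ acts by conjugation with the distributions of constant
random variables, and it is the only way of lowering the degree. The factor
$\Gamma_+$ raises the degree; Proposition~\ref{prop:plus} parametrizes it by
solutions of linear equations. The consequences for coactions of commutative
Hopf algebras are drawn in Theorem~\ref{thm:univ}. Those preserving the degree
all come from $\BB$. Those not raising the degree all come from an explicit
bialgebra $\BB[s]$, whose coaction extends \eqref{eq:rho}. Without a condition
on the degree there is no universal coaction.

We treat noncrossing partitions and arbitrary set partitions together. For the
latter, $\BB$ has to be replaced by a bialgebra of substitutions into
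\emph{connected components}, of which the block-substitution bialgebra is a
proper quotient. So although block substitution coacts in both settings, it is
universal only in the noncrossing one.

\medskip

Several works have built on \cite{EFKP}. Celestino, Ebrahimi-Fard, Nica,
Perales and Witzman~\cite{CENPW} studied the group of unitized
semi-multiplicative functions, which Corollary~\ref{cor:semi} identifies as an
automorphism group. Foissy~\cite{FoissyNC} used the cointeraction to compute
polynomial invariants and the antipode. Kock~\cite{Kock} attached a comodule
bialgebra to the Baez--Dolan construction on any operad, and explained in his
Section~5.6 that noncrossing partitions escape this construction because the
gap-insertion operad is not free. These works construct or apply a given
coaction. To our knowledge, the possible coactions had not been classified.

Universal coacting bialgebras go back to Manin~\cite{Manin} and
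Tambara~\cite{Tambara}; see \cite{AGV} for a general theory. The idea of
obtaining substitution laws from endomorphisms of a free structure comes from
B-series and rough paths \cite{CEFM,BCFP}; see also \cite{FoissyOp} for an
operadic treatment. In Section~\ref{sec:unsh} we use the first two of the brace
operations which Ronco~\cite{Ronco} and Chapoton~\cite{Chapoton} associate with
a shuffle algebra.

\section{Partitions and coactions --- notation and conventions}

The base field $\K$ is an arbitrary field of characteristic zero, and $R$
denotes a commutative $\K$-algebra.

\subsection{Partitions}

We fix one of two families: the noncrossing partitions of the sets
$\{1,\dots,n\}$, $n\geq0$, or all their partitions. A \emph{partition} is a
member of the chosen family, and $n$ is its degree. We write $P\leq Q$ if $P$
is finer than $Q$, and $P_\pi$ for the standardized restriction of $P$ to a
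subset $\pi$. The coarsest and finest partitions of degree $n$ are $I_n$ and
$J_n$, and we put
\[
  a:=I_1=J_1 .
\]

A partition $P$ of degree $n$ has $n+1$ gaps, and
$P\diamond(u_0,\dots,u_n)$ is the result of inserting the partitions $u_i$ into
them. This is the composition law of the \emph{gap-insertion operad}, whose
unit is $\emptyset$. Its linear span is denoted by $\mathcal P$, and all
operations on partitions are extended multilinearly. The ordinal sum is written
by juxtaposition: $uv=v\diamond(u,\emptyset,\dots,\emptyset)$. For $n\geq1$ we
write $P[u_1,\dots,u_{n-1}]$ for insertion into the $n-1$ \emph{inner} gaps, so
that
\begin{equation}\label{eq:outer}
  P\diamond(u_0,\dots,u_n)=u_0\,P[u_1,\dots,u_{n-1}]\,u_n .
\end{equation}

The noncrossing closure $\nc(P)$ is the finest noncrossing partition coarser
than $P$. It commutes with $\diamond$ \cite[Section~3.1]{EFKP}. A nonempty
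partition is \emph{irreducible} if it is not an ordinal sum of two nonempty
partitions, and \emph{connected} if its closure has a single block. The letter
$X$ always stands for a connected partition. In the noncrossing family these
are just the $I_n$.

\begin{lemma}\label{lem:dec}
Every partition is uniquely an ordinal sum of irreducible ones. The irreducible
partitions are the $X[u_1,\dots,u_{n-1}]$, and this expression is unique.
\end{lemma}

\begin{proof}
The first claim is clear. If $P$ is irreducible, so is $\nc(P)$, and hence the
first and last elements lie in one block $\pi$ of $\nc(P)$. Each block of $P$
outside $\pi$ lies in an inner gap of $\pi$. Thus $P=P_\pi[\vec u]$ for a list
$\vec u$ of partitions. The identity $\nc(Q[\vec u])=\nc(Q)[\nc(\vec u)]$ shows
that $P_\pi$ is connected. It also shows that every $X[\vec u]$ is irreducible,
and that in any expression $P=X[\vec u]$ the partition $X$ occupies $\pi$.
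\end{proof}

\subsection{Bialgebras and coactions}

We recall the structures of \cite{EFKP}. The bialgebra $\HH_0$ is the free
associative algebra on all partitions, including $\emptyset$. We write
monomials as words $P_1|\cdots|P_k$. The coproduct is the transpose of operadic
composition:
\[
  \Delta_0(P)=\sum_{P=L\diamond(u_0,\dots,u_k)}L\otimes u_0|\cdots|u_k .
\]
Setting $\emptyset=\mathbf 1$ gives a connected graded Hopf algebra
$(\HH,\Delta)$. On its augmentation ideal $\HH_+$ we have
$\Delta=\Delta_\prec+\Delta_\succ$, where $\Delta_\prec$ collects the terms in
which the first element of the first letter goes to the left tensor factor. An
\emph{unshuffle endomorphism} is a Hopf endomorphism commuting with
$\Delta_\prec$ and $\Delta_\succ$. In the noncrossing case $\HH_0=\NN_0$ and
$\HH=\NN$.

Convolution for $\Delta_0$ and $\Delta$ is denoted by $\star$. Let $G_\HH(R)$
be the group of $R$-valued characters of $\HH$, viewed also as characters of
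$\HH_0$. Each $\chi\in G_\HH(R)$ defines an automorphism
$c_\chi=\chi^{-1}\star\Id\star\chi$ of the $R$-bialgebras $\HH_0\otimes R$ and
$\HH\otimes R$. For any bialgebra endomorphism $f$ fixing $\emptyset$,
\begin{equation}\label{eq:conj}
  c_\chi\circ c_{\chi'}=c_{\chi\star\chi'},\qquad
  c_\chi\circ f=f\circ c_{\chi\circ f}.
\end{equation}

The block-substitution bialgebra $\BB$ is the polynomial algebra on nonempty
noncrossing partitions. Its coproduct is given by the right-hand side of
\eqref{eq:rho}, where $P/Q=\prod_{\pi\in Q}P_\pi$. Its analogue for all set
partitions is denoted by $\mathbf C$.

\begin{defi}[Coactions]
Let $C$ be a commutative bialgebra. A \emph{coaction} of $C$ on $\HH_0$ is a
comodule structure $\sigma:\HH_0\to\HH_0\otimes C$ making $\HH_0$ a comodule
bialgebra. This means that the $C$-linear extension of $\sigma$ is an
endomorphism of the $C$-bialgebra $\HH_0\otimes C$. An \emph{unshuffle
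coaction} on $\HH$ is defined likewise, with unshuffle endomorphisms.

A bialgebra homomorphism $\theta:C\to C'$ \emph{induces} the coaction
$(\Id\otimes\theta)\sigma$ of $C'$. A member of a class of coactions is
\emph{universal} if every member is induced from it by exactly one $\theta$.
\end{defi}

An algebra homomorphism $\xi:C\to R$ specializes $\sigma$ to an endomorphism
$\sigma_\xi$ with coefficients in $R$. We have
$\sigma_\xi\sigma_\eta=\sigma_{\xi*\eta}$, where $*$ is the convolution for
$C$. If $C$ is a Hopf algebra, every $\sigma_\xi$ is therefore invertible. We
shall also use Cartier's theorem that a commutative Hopf algebra in
characteristic zero has no nonzero nilpotents \cite[Section~11.4]{Waterhouse}.
It allows identities with coefficients in $C$ to be checked under homomorphisms
from $C$ to fields.

\section{The gap-insertion bialgebra and its universal coaction}

\subsection{Endomorphisms of the operad}

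The operad $\mathcal P$ is not free, but its generators can nevertheless be
sent anywhere. In the noncrossing case this can also be read off from the
presentation in \cite[Proposition~3.1.4]{EFKP}.

\begin{prop}\label{prop:operad}
Let $t=(t_{X,S})$ be a family in $R$, indexed by a connected partition $X$ and
a partition $S$ of the same degree. There is a unique endomorphism $\phi_t$ of
the operad $\mathcal P\otimes R$ with $\phi_t(X)=\sum_St_{X,S}\,S$ for all $X$.
It is given by $\phi_t(Q)=\sum_Pt(Q,P)\,P$, where
\[
  t(Q,P)=\prod_{\pi\in\nc(Q)}t_{Q_\pi,P_\pi}\quad\text{if }P\leq\nc(Q),
  \qquad t(Q,P)=0\quad\text{otherwise.}
\]
\end{prop}

\begin{proof}
An endomorphism must satisfy
\[
  \phi(\emptyset)=\emptyset,\qquad \phi(uv)=\phi(u)\phi(v),\qquad
  \phi(X[\vec u])=\phi(X)[\phi(\vec u)].
\]
By Lemma~\ref{lem:dec}, these rules define exactly one linear map with the
prescribed values $\phi(X)$. It preserves the degree. The explicit formula
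follows by induction, as the refinements of
$\nc(X[\vec u])=I_n[\nc(\vec u)]$ are the $S[\vec v]$ with $v_i\leq\nc(u_i)$.

By \eqref{eq:outer}, it remains to prove
$\phi(P[\vec v])=\phi(P)[\phi(\vec v)]$. We use induction on $\deg P$. If
$P=P'P''$ with both factors nonempty, then
$P[\vec v]=P'[\vec v\,']\,v_k\,P''[\vec v\,'']$ with $k=\deg P'$, and the
induction hypothesis applies to $P'$ and $P''$. If $P=X[\vec u]$, then
\[
  P[\vec v]=X[u_1\diamond\vec v^{\,1},\dots,u_{n-1}\diamond\vec v^{\,n-1}],
\]
where $\vec v$ is cut into consecutive lists $\vec v^{\,i}$. Apply the third
rule, the induction hypothesis for the $u_i$, and associativity of $\diamond$.
\end{proof}

Let $\UU$ be the polynomial algebra on symbols $t_{X,S}$. A family $t$ is the
same thing as an algebra homomorphism $\UU\to R$. The transpose of $\phi_t$
extends multiplicatively to a bialgebra endomorphism $\rho_t$ of
$\HH_0\otimes R$. By the proposition, the $\rho_t$ form a monoid, and $\UU$
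represents this monoid as a functor of $R$. Hence $\UU$ is a bialgebra coacting
on $\HH_0$. Explicitly,
\[
  \rho(P)=\sum_QQ\otimes t(Q,P),\qquad
  \delta(t_{X,S})=\sum_Qt_{X,Q}\otimes t(Q,S),\qquad
  \varepsilon(t_{X,S})=\delta_{X,S}.
\]
We write $G_\UU$ for the group of invertible $\K$-valued characters of $\UU$.

\begin{rem}\label{rem:B}
In the noncrossing case, identify $t_{I_n,S}$ with $S$. Then $t(Q,P)=P/Q$ for
$P\leq Q$. Therefore \emph{$\UU=\BB$, and $\rho$ is the coaction
\eqref{eq:rho}}.
\end{rem}

\subsection{Endomorphisms of the bialgebra}

A bialgebra endomorphism need not preserve the degree, and may send a partition
to a combination of long words. Both phenomena can be removed by one
conjugation.

\begin{theo}\label{thm:bialg}
Every endomorphism $f$ of the $R$-bialgebra $\HH_0\otimes R$ with
$f(\emptyset)=\emptyset$ has a unique factorization
\[
  f=\rho_t\circ c_\chi,\qquad t:\UU\to R,\quad\chi\in G_\HH(R).
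\]
It preserves the degree if and only if $\chi$ is the counit.
\end{theo}

The first step of the proof imitates the conjugacy of maximal tori in a
solvable group.

\begin{proof}
Give $R[g]$ the coproduct for which $g$ is group-like. Let
$\omega_0:\HH_0\otimes R\to R[g]$ be the bialgebra homomorphism that sends
$\emptyset$ to $g$ and all other partitions to $0$.

Step 1: \emph{every bialgebra homomorphism $\omega:\HH_0\otimes R\to R[g]$ with
$\omega(\emptyset)=g$ equals $\omega_0\circ c_\chi$ for a unique $\chi$.}
Let $n\geq1$, and suppose that $\omega$ vanishes on the partitions of degrees
$1,\dots,n-1$. Let $P$ have degree $n$, and put $p=\omega(P)$. Only the terms
$\emptyset\otimes P$ and $P\otimes\emptyset|\cdots|\emptyset$ of $\Delta_0(P)$
survive $\omega\otimes\omega$. Hence, in $R[g,h]$,
\[
  p(gh)=g\,p(h)+p(g)\,h^{n+1}.
\]
The left-hand side is symmetric, so $p(g)(h^{n+1}-h)=p(h)(g^{n+1}-g)$. Taking
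the coefficient of $h^{n+1}$ gives $p(g)=k_P(g^{n+1}-g)$ with $k_P\in R$.

Let $\chi_n\in G_\HH(R)$ have the values $k_P$ in degree $n$ and vanish on the
other nonempty partitions. Then $\omega\circ c_{\chi_n}$ still vanishes in
degrees $1,\dots,n-1$, and
\[
  \omega\circ c_{\chi_n}(P)=-k_Pg^{n+1}+p(g)+g\,k_P=0 .
\]
Iterate this, starting from $n=1$. The product $\chi_1\star\chi_2\star\cdots$
stabilizes in each degree, and its limit $\chi'$ satisfies
$\omega\circ c_{\chi'}=\omega_0$. We take $\chi=\chi'^{-1}$. For uniqueness,
suppose that $\omega_0\circ c_\chi=\omega_0$. Then
$\omega_0\star\chi=\chi\star\omega_0$. On a partition $P$ of degree $n\geq1$
this reads $g\,\chi(P)=\chi(P)g^{n+1}$, so $\chi(P)=0$.

Step 2: by Step 1 applied to $\omega_0f$, there is a unique $\chi$ for which
$f_0=f\circ c_\chi^{-1}$ satisfies $\omega_0f_0=\omega_0$. For a word $w$ with
$k$ letters and degree $n$ we have
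\[
  (\omega_0\otimes\Id)\Delta_0(w)=g^k\otimes w,\qquad
  (\Id\otimes\omega_0)\Delta_0(w)=w\otimes g^{k+n}.
\]
As $f_0$ commutes with these two maps, it preserves $k$ and $n$. It therefore
sends partitions to combinations of partitions of the same degree. Since
$\Delta_0$ is the transpose of $\diamond$, the transpose of this linear map is
an operad endomorphism. Thus $f_0=\rho_t$ by Proposition~\ref{prop:operad}.

Uniqueness follows from $\omega_0\rho_t=\omega_0$. Finally, if $f$ preserves
the degree then $\omega_0f=\omega_0$, so $\chi$ is the counit. The converse is
clear.
\end{proof}

\subsection{Universal property}

By \eqref{eq:conj}, composition of endomorphisms corresponds to the law
\[
  (t,\chi)(t',\chi')=\big(t*t',\,(\chi\circ\rho_{t'})\star\chi'\big).
\]
Let $\HH_{\rm ab}$ be the abelianization of $\HH$. This law makes
$\widetilde\UU=\UU\otimes\HH_{\rm ab}$ a commutative bialgebra, a semidirect
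product in the sense of Molnar~\cite{Molnar}. It has a coaction on $\HH_0$
whose specializations are the $\rho_t\circ c_\chi$.

\begin{theo}\label{thm:univ0}
The coaction of $\widetilde\UU$ is universal among all coactions $\sigma$ on
$\HH_0$ with $\sigma(\emptyset)=\emptyset\otimes1$. The coaction $\rho$ of
$\UU$ is universal among those which also preserve the degree. The condition on
$\emptyset$ holds automatically if the coacting bialgebra is a Hopf algebra or
an integral domain.
\end{theo}

\begin{proof}
Let $C$ coact by $\sigma$. Theorem~\ref{thm:bialg} with $R=C$ gives a unique
algebra homomorphism $\theta:\widetilde\UU\to C$ that specializes our coaction
to $\sigma$. Since $\sigma$ is coassociative, the homomorphisms
$\delta_C\theta$ and $(\theta\otimes\theta)\delta$ to $C\otimes C$ define the
same endomorphism. They are equal by the uniqueness in that theorem. The counit
is treated in the same way. The argument for $\UU$ is identical, using the last
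assertion of Theorem~\ref{thm:bialg}.

Over a field, comparison of top degrees shows that a group-like element of
$\HH_0$ has degree zero. It is therefore a power of $\emptyset$, and so every
automorphism fixes $\emptyset$. Cartier's theorem now settles the case of Hopf
algebras. If $C$ is a domain, we pass to its fraction field and find
$\sigma(\emptyset)=\emptyset|\cdots|\emptyset\otimes1$. The counit axiom forces
this word to have one letter.
\end{proof}

\begin{rem}
For all set partitions, block substitution is induced by the surjection
$\UU\to\mathbf C$ that sends $t_{X,S}$ to $S/X$ if $S\leq X$, and to $0$
otherwise. This map is not injective, so $\mathbf C$ is not universal. For
example, there is an automorphism of $\mathcal P$ exchanging $I_4$ with
$\{\{1,3\},\{2,4\}\}$ and fixing the other connected partitions, whereas a
block substitution can only refine.
\end{rem}

\begin{rem}
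Partitions enter the proof of Theorem~\ref{thm:bialg} only through
Proposition~\ref{prop:operad}. The factorization into an operad endomorphism
and a conjugation holds for the incidence bialgebra of any nonsymmetric linear
operad $\mathcal O$ with finite-dimensional components, $\mathcal O(0)=0$ and
$\mathcal O(1)=\K$.
\end{rem}

\section{Automorphisms of the unshuffle Hopf algebra}\label{sec:unsh}

The preceding proof rests on the group-like element $\emptyset$, which is lost
in $\HH$. We shall instead recover the ordinal sum from the half-shuffles. This
is possible up to an ambiguity of exactly one parameter.

\subsection{Half-shuffles and insertions}

Using the dual basis, we regard $\HH^*$ as the space of formal series of words
in nonempty partitions. Let $\g$ be the span of the one-letter words, and $\gh$
the space of their formal series, that is, of infinitesimal characters. All
operations below are homogeneous, so they extend to series. The transpose $f^*$
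of a linear endomorphism of $\HH$ commutes with formal sums.

Let $W=Q_1|\cdots|Q_k$ be a word. We write $P\{W\}$ for the sum of all ways of
inserting $Q_1,\dots,Q_k$, in this order, into $k$ distinct gaps of $P$. In
particular $\emptyset\{W\}$ is $\emptyset$, $Q_1$ or $0$ according as $k=0$,
$k=1$ or $k\geq2$. For nonempty $P$, we write $P\ins W$ for the same sum taken
over inner gaps only. Then
\begin{align}
  P\{W\}&=\sum_{W=W_1|W_2|W_3}
     \emptyset\{W_1\}\,(P\ins W_2)\,\emptyset\{W_3\},\label{eq:brace}\\
  (P_1|\cdots|P_m)\star W&=\sum_{W=W_0|\cdots|W_{2m}}
     W_0|P_1\{W_1\}|W_2|\cdots|P_m\{W_{2m-1}\}|W_{2m},\label{eq:star}
\end{align}
where the $W_i$ may be empty. A term of \eqref{eq:star} belongs to the
half-shuffle $\prec$ if $W_0$ is empty and nothing is inserted into the first
gap of $P_1$. Otherwise it belongs to $\succ$. For $k\geq1$ this gives
\begin{align}
  W\succ P&=P|W+(PQ_1)|Q_2|\cdots|Q_k,\label{eq:succ}\\
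  P\prec W&=P\ins W+\sum_{W=W'|W'',\ W''\neq\mathbf 1}W''\succ(P\ins W').
     \label{eq:prec}
\end{align}
Define $P\langle Q,Q'\rangle:=P\ins(Q|Q')+P\ins(QQ')$. The last two formulae
yield
\begin{equation}\label{eq:intrinsic}
\begin{aligned}
  P\ins Q&=P\prec Q-Q\succ P,\\
  P\langle Q,Q'\rangle
  &=P\prec(Q'\succ Q)-Q'\succ(P\ins Q)-(Q'\succ Q)\succ P .
\end{aligned}
\end{equation}
Hence the transpose of an unshuffle automorphism preserves these two operations
on $\gh$.

We write $a^{[k]}$ for the word $a|\cdots|a$ with $k$ letters.

\begin{lemma}\label{lem:lead}
Let $y\in\g$ be nonzero and homogeneous of degree $n$.
\begin{enumerate}
\item We have $y\ins a^{[k]}\neq0$ for $k\leq n-1$, and $y\{a^{[k]}\}\neq0$
  for $k\leq n+1$.
\item If $n\geq3$ and $aya=y\ins(a|a)$, then $n=3$ and $y\in\K J_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition is determined by its \emph{core}, obtained by deleting the
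singleton blocks, and by its \emph{pattern} $w_1\cdots w_n$, where $w_i=1$ if
$\{i\}$ is a block and $w_i=0$ otherwise. Inserting singletons does not change
the core. We may thus assume that all partitions in $y$ have the same core.

Order patterns lexicographically. Inserting letters $1$ at fixed gaps is
strictly increasing, and moving an inserted $1$ to an earlier gap weakly
increases the result. Let $w$ be the largest pattern in $y$. In either sum of
part 1, the largest pattern is then obtained from $w$ by using the first $k$
permitted gaps. Its coefficient is that of $w$ times a positive integer. This
proves part 1.

In part 2, the largest patterns of the two sides agree:
\[
  1\,w_1w_2w_3\cdots w_n\,1=w_1\,1\,w_2\,1\,w_3\cdots w_n .
\]
Thus $w_i=1$ for all $i\neq2$. A pattern cannot have exactly one zero, so the
core is empty and $y\in\K J_n$. The equation becomes $1=\binom{n-1}{2}$, whence
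$n=3$.
\end{proof}

\subsection{Translations}

The character $\exp_\star(sa)$ takes the value $s^n$ on $J_n$ and vanishes on
the other partitions. It records the moments of the constant $s$. We call
$\tau_s:=c_{\exp_\star(sa)}$ a \emph{translation}. The map $\tau_s-\Id$ lowers
the degree; for instance $\tau_s(J_3)=J_3+s(J_2-a|a)$.

\begin{prop}\label{prop:transl}
Each $\tau_s$ is an unshuffle automorphism of $\HH$. Moreover
\[
  \tau_s^*(a)=a,\qquad \tau_s^*(J_2)=J_2+sJ_3+s^2J_4+\cdots .
\]
\end{prop}

\begin{proof}
We have $\tau_s^*=\exp(sD)$, where $DW=W\star a-a\star W$. As $a$ has no inner
gap, \eqref{eq:prec} gives $a\prec W=W\succ a$. Hence $DW=W\prec a-a\succ W$
for nonempty $W$. The shuffle relations $(Y\prec W)\prec Z=Y\prec(W\star Z)$
and $Z\succ(Y\prec W)=(Z\succ Y)\prec W$ now give
\[
  D(Y\prec W)=Y\prec(W\star a)-(a\succ Y)\prec W=DY\prec W+Y\prec DW .
\]
So $D$ is a derivation for $\prec$ as well as for $\star$, and the first claim
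follows. By \eqref{eq:intrinsic}, $DJ_n=J_n\ins a=(n-1)J_{n+1}$, which gives
the formulae.
\end{proof}

\subsection{Linear automorphisms}

\begin{defi}[Linear and admissible maps]
An algebra endomorphism $f$ of $\HH$ is \emph{linear} if it preserves the span
of the nonempty partitions. Equivalently, $f^*$ preserves $\gh$ and acts on
words letter by letter. A $\K$-linear map $\phi:\g\to\gh$ is
\emph{admissible} if
\[
  \phi(PQ)=\phi(P)\phi(Q),\qquad\phi(P\ins W)=\phi(P)\ins\phi(W),
\]
where $\phi$ is applied to $W$ letter by letter. We put
$\phi(\emptyset)=\emptyset$.
\end{defi}

The inverse of a linear automorphism is linear, as one sees on $\HH_+/\HH_+^2$.
Let $\Gamma$ be the group of linear Hopf automorphisms. It contains the
$\rho_t$ for $t\in G_\UU$. Among these are the \emph{dilations}, which multiply
degree $n$ by $\lambda^n$ for a scalar $\lambda\neq0$. The next result shows
that for linear automorphisms the compatibility with half-shuffles is
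automatic.

\begin{prop}\label{prop:linear}
Let $f$ be a linear algebra automorphism of $\HH$, and let $\phi=f^*$. The
following are equivalent:
\begin{enumerate}
\item $f$ is a Hopf automorphism;
\item $\phi$ is admissible on $\g$;
\item $f$ is an unshuffle automorphism.
\end{enumerate}
In this case $\phi$ does not raise the degree.
\end{prop}

\begin{proof}
Condition 2 implies 3 by \eqref{eq:brace}, \eqref{eq:star} and the description
of $\prec$. This implication holds for any linear endomorphism over any $R$,
and in particular for all the $\rho_t$. Clearly 3 implies 1.

Assume 1. The one-letter part of $P\star W$ is $P\{W\}$, so
$\phi(P\{W\})=\phi(P)\{\phi(W)\}$. Let $\deg P=n$, and take for $W$ the word
with $n+2$ letters equal to $\phi^{-1}(a)$. We obtain
$\phi(P)\{a^{[n+2]}\}=0$. By Lemma~\ref{lem:lead}, $\phi(P)$ has no component
of degree greater than $n$. In particular $\phi(a)\in\K a$, and after a
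dilation we may assume $\phi(a)=a$.

From $a\{P|Q\}=PaQ$ and $a\{a\}=2aa$ we get
\[
  \phi(PaQ)=\phi(P)\,a\,\phi(Q),\qquad\phi(aa)=aa .
\]
Computing $\phi(Paaa)$ in two ways gives $\phi(Pa)aa=\phi(P)aaa$. Hence
$\phi(Pa)=\phi(P)a$, and symmetrically $\phi(aP)=a\phi(P)$.

Fix $P$ and put $e(W)=\phi(P\ins W)-\phi(P)\ins\phi(W)$. This vanishes when $W$
has at least $\deg P$ letters. By \eqref{eq:brace},
\[
  P\{a|W|a\}=a(P\ins W)a+a\big(P\ins(W|a)\big)+\big(P\ins(a|W)\big)a
  +P\ins(a|W|a).
\]
Applying $\phi$ yields
\[
  a\,e(W)\,a+a\,e(W|a)+e(a|W)\,a+e(a|W|a)=0 .
\]
So $e(W)=0$, by descending induction on the number of letters. Finally, apply
$\phi$ to $P\{aQ\}=aQP+P\ins(aQ)+PaQ$. The last two terms are already known to
be preserved, and what remains is $a\phi(QP)=a\phi(Q)\phi(P)$. This proves 2.
\end{proof}

The elements of $\Gamma$ therefore never lower the degree on $\HH$. Taking the
degree-preserving part is thus a retraction of $\Gamma$ onto its subgroup of
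degree-preserving elements. Let $\Gamma_+$ be the kernel of this retraction.

\begin{prop}\label{prop:graded}
The degree-preserving elements of $\Gamma$ are the $\rho_t$ with $t\in G_\UU$.
Consequently $\Gamma=\Gamma_+\rtimes G_\UU$.
\end{prop}

\begin{proof}
Let $\phi$ be the transpose of such an element. After a dilation, $\phi(a)=a$.
For a partition $u$, possibly empty, put
\[
  u^+=u\diamond(a,\dots,a)=u\{a^{[\deg u+1]}\}.
\]
The linear map $u\mapsto u^+$ is injective. It commutes with $\phi$, because
$\phi$ preserves the degree. Since $u^+$ is never empty,
\[
  \big(P\diamond(u_0,\dots,u_n)\big)^+=P\{u_0^+|\cdots|u_n^+\}.
\]
Applying $\phi$ gives
$\phi(P\diamond\vec u)^+=(\phi(P)\diamond\phi(\vec u))^+$. Thus $\phi$ is an
automorphism of the operad, and Proposition~\ref{prop:operad} applies.
\end{proof}

\subsection{The full automorphism group}

\begin{theo}\label{thm:aut}
Every unshuffle automorphism $f$ of $\HH$ has a unique factorization
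\[
  f=f_+\circ\rho_t\circ\tau_s,\qquad
  f_+\in\Gamma_+,\quad t\in G_\UU,\quad s\in\K .
\]
The translations form a normal subgroup, so that
\[
  \Aut(\HH,\Delta_\prec,\Delta_\succ)\cong(\K,+)\rtimes(\Gamma_+\rtimes G_\UU).
\]
The map $f$ does not raise the degree if and only if $f_+=\Id$. It preserves
the degree if and only if $f=\rho_t$.
\end{theo}

\begin{proof}
The map $\phi=f^*$ is bijective on $\gh$ and preserves the operations
\eqref{eq:intrinsic}. We first show that $f\in\Gamma\tau_s$ for some $s$.

Step 1: \emph{the image of $a$.} We have $a\ins Q=0$ for all $Q\in\gh$, so
$\phi(a)\ins a=0$. By Lemma~\ref{lem:lead}, $\phi(a)\in\K a$. Composing $f$ on
the left with a dilation, we may assume $\phi(a)=a$.

Step 2: \emph{the image of $J_2$.} Put $j=\phi(J_2)$, so $j\notin\K a$. Both
$J_2\ins J_2$ and $J_2\langle a,a\rangle$ equal $J_4$. Therefore
\begin{equation}\label{eq:j}
  j\ins j=j\langle a,a\rangle .
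\end{equation}
Write $j=ca+j_m+j_{m+1}+\cdots$ in homogeneous components, with $m\geq2$ and
$j_m\neq0$. Since $2\,y\langle a,a\rangle=(y\ins a)\ins a$,
Lemma~\ref{lem:lead} shows that the right-hand side of \eqref{eq:j} starts
exactly in degree $m+2$. The left-hand side has the component $c\,j_m\ins a$ in
degree $m+1$, so $c=0$. It then has no component below degree $2m$, so $m=2$.

In degree $4$, equation \eqref{eq:j} reads $j_2\ins j_2=j_2\ins J_2$. As $j_2$
is a nonzero combination of $I_2$ and $J_2$, the map $y\mapsto j_2\ins y$ is
injective. Hence $j_2=J_2$. Now rewrite \eqref{eq:j} as
\[
  j\ins(j-J_2)=j\ins(a|a).
\]
Suppose $j\neq J_2$, and let $y$ be the lowest nonzero component of $j-J_2$, of
degree $n\geq3$. In degree $n+2$ the equation reads $aya=y\ins(a|a)$. By
Lemma~\ref{lem:lead}, $y$ is a multiple of $J_3$.

We have shown that $j_3=sJ_3$ for some $s\in\K$, and that $s=0$ forces $j=J_2$.
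Replace $f$ by $f\circ\tau_{-s}$, and so $\phi$ by $\tau_{-s}^*\circ\phi$. By
Proposition~\ref{prop:transl}, this keeps $\phi(a)=a$ and removes the component
$j_3$. We may therefore assume $\phi(J_2)=J_2$.

Step 3: \emph{linearity.} For $P,Q\in\gh$ we have
$J_2\langle P,Q\rangle=aPQa=J_2\ins(PQ)$. Applying $\phi$ gives
$a\,\phi(P)\phi(Q)\,a=a\,\phi(PQ)\,a$, so $\phi$ preserves ordinal sums. By
\eqref{eq:succ},
\[
  P|Q_1|\cdots|Q_k=(Q_1|\cdots|Q_k)\succ P-(PQ_1)|Q_2|\cdots|Q_k .
\]
Induction on $k$ shows that $\phi$ acts letter by letter. Thus $f\in\Gamma$.

Together with Proposition~\ref{prop:graded}, this gives the factorization. If
$s\neq0$, then $\tau_s^*$ raises the degree of $J_2$, so $\tau_s\notin\Gamma$.
Uniqueness follows. If $f\in\Gamma$ and $f^*(a)=\lambda a$, then
\eqref{eq:conj} gives
\begin{equation}\label{eq:normal}
  \tau_s\circ f=f\circ\tau_{\lambda s},
\end{equation}
which proves normality. Lastly, if $f=f_+\rho_t\tau_s$ does not raise the
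degree, neither does $f_+=f\tau_{-s}\rho_t^{-1}$, and so $f_+=\Id$. If $f$
preserves the degree, then so does $\tau_s$, and $s=0$. The converses are
clear.
\end{proof}

\subsection{Degree-raising automorphisms}

Admissibility is a nonlinear condition, but it can be linearized. Let $\irr$ be
the span of the irreducible partitions. It is stable under $\ins$, since
\begin{equation}\label{eq:irr}
  X[u_1,\dots,u_{n-1}]\ins W=\sum_{W=W_1|\cdots|W_{n-1}}
  X\big[u_1\{W_1\},\dots,u_{n-1}\{W_{n-1}\}\big].
\end{equation}
Let $E$ be the vector space of $\K$-linear maps $\gamma:\irr\to\g$ that
strictly lower the degree and satisfy $\gamma(b\ins W)=\gamma(b)\ins W$ for all
$b$ and $W$.

\begin{prop}\label{prop:plus}
The recursion
\[
  \phi_\gamma(\emptyset)=\emptyset,\quad
  \phi_\gamma(uv)=\phi_\gamma(u)\phi_\gamma(v),\quad
  \phi_\gamma(X[\vec u])=(\Id+\gamma)\big(X[\phi_\gamma(\vec u)]\big)
\]
defines a bijection from $E$ onto the set of admissible maps $\phi$ for which
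$\phi-\Id$ strictly lowers the degree. The elements of $\Gamma_+$ correspond by
transposition to those $\gamma$ for which each partition occurs in only
finitely many of the $\phi_\gamma^{\pm1}(Q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dec}, $\phi=\phi_\gamma$ is well defined, and $\phi-\Id$
lowers the degree by induction. We prove
$\phi(P\ins W)=\phi(P)\ins\phi(W)$ by induction on $\deg P$. By
\eqref{eq:brace}, this identity for $P$ implies
$\phi(P\{W\})=\phi(P)\{\phi(W)\}$, which also holds for $P=\emptyset$. If
$P=P'P''$ with both factors nonempty, use
\[
  P\ins W=\sum_{W=W_1|W_2|W_3}(P'\ins W_1)\,\emptyset\{W_2\}\,(P''\ins W_3).
\]
If $P=X[\vec u]$, then \eqref{eq:irr} and the induction hypothesis give
\[
  \phi(P\ins W)=(\Id+\gamma)\big(X[\phi(\vec u)]\ins\phi(W)\big)
  =\phi(P)\ins\phi(W).
\]

Conversely, let $\phi$ be admissible with $\phi-\Id$ lowering the degree. Then
$\phi$ is bijective on $\g$. So is the map $\psi$ on $\irr$ given by
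$\psi(X[\vec u])=X[\phi(\vec u)]$, and $\psi-\Id$ lowers the degree. By
\eqref{eq:irr}, $\psi(b\ins W)=\psi(b)\ins\phi(W)$. Hence
$\gamma=\phi\psi^{-1}-\Id$ belongs to $E$, and it is the only element with
$\phi_\gamma=\phi$.

The finiteness condition says that $\phi_\gamma$ and its inverse are transposes
of linear endomorphisms of $\HH$. The last claim thus follows from
Proposition~\ref{prop:linear}.
\end{proof}

\begin{ex}[Inflating singletons]\label{ex:inflate}
Fix $n\geq2$ and $z\in\K$. Put $\gamma(I_n)=za$, and let $\gamma$ vanish on the
other irreducible partitions. For nonempty $W$, both $\gamma(b\ins W)$ and
$\gamma(b)\ins W$ are zero, so $\gamma\in E$. The map $\phi_\gamma$ sums over
all ways of shrinking to singletons some of the blocks that consist of $n$
consecutive elements, with a factor $z$ for each. Its transpose $f_{n,z}$
inflates singletons to such blocks. We have $f_{n,z}f_{n,z'}=f_{n,z+z'}$, so
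$f_{n,z}\in\Gamma_+$. These maps depend polynomially on $z$. They define an
unshuffle coaction of the Hopf algebra $\K[z]$, with $z$ primitive, for which
\[
  a\longmapsto a\otimes1+I_n\otimes z .
\]
\end{ex}

\section{Unshuffle coactions and M\"obius inversion}

\subsection{Universal unshuffle coactions}

The element $\lambda=t_{a,a}$ of $\UU$ is group-like. We extend the coproduct
of $\UU$ to the polynomial algebra $\UU[s]$ by
\[
  \delta(s)=s\otimes\lambda+1\otimes s,\qquad\varepsilon(s)=0 .
\]
The relation $\tau_s\rho_t=\rho_t\tau_{\lambda s}$ of \eqref{eq:normal} holds
over any $R$, by \eqref{eq:conj}. Hence the maps $\rho_t\circ\tau_s$ define an
unshuffle coaction of $\UU[s]$ on $\HH$. It reduces to $\rho$ at $s=0$.

\begin{theo}\label{thm:univ}
Let $\sigma$ be an unshuffle coaction of a commutative bialgebra $C$ on $\HH$.
\begin{enumerate}
\item If $\sigma$ preserves the degree, and $C$ is a Hopf algebra or an
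  integral domain, then $\sigma$ is induced by a unique bialgebra homomorphism
  $\UU\to C$.
\item If $\sigma$ does not raise the degree, and $C$ is a Hopf algebra, then
  $\sigma$ is induced by a unique bialgebra homomorphism $\UU[s]\to C$.
\item Whatever $C$ and $\sigma$ are, some unshuffle coaction of $\K[z]$ is not
  induced from $\sigma$.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with 2. For $f=\rho_t\tau_s$, the coefficient of $X$ in $f(S)$ is
$t_{X,S}$, and the coefficient of $J_2$ in $f(J_3)$ is $\lambda^2s$. So $f$
determines $t$, and it determines $s$ if $\lambda$ is invertible. We have
$\sigma(a)=a\otimes\lambda_C$ with $\lambda_C$ group-like, hence invertible in
$C$. The same coefficients of $\sigma$ therefore define an algebra homomorphism
$\theta:\UU[s]\to C$, and it is the only candidate.

For every homomorphism $\xi$ from $C$ to a field, $\sigma_\xi$ is an unshuffle
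automorphism that does not raise the degree. By Theorem~\ref{thm:aut} over that
field, it has the form $\rho_t\tau_s$, and its parameters must be $\xi\theta$.
Cartier's theorem shows that $\theta$ specializes our coaction to $\sigma$. As
in the proof of Theorem~\ref{thm:univ0}, the comodule axioms and the uniqueness
of the parameters imply that $\theta$ is a coalgebra homomorphism.

For Hopf algebras, 1 is proved in the same way, with $s=0$. Let $C$ be a
domain. The determinant of $\sigma$ on each homogeneous component has counit
$1$, so it is nonzero. Thus $\sigma$ becomes an automorphism over the fraction
field of $C$, and the argument applies to this single field.

For 3, the finite sum $\sigma(a)$ involves only words of bounded degree. So
does the image of $a$ under any induced coaction, with the same bound. This
excludes Example~\ref{ex:inflate} for large $n$.
\end{proof}

\subsection{Comparison with the lattice approach}

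We return to noncrossing partitions, where $\UU=\BB$. The unitized
semi-multiplicative functions of \cite{CENPW} are the functions
$(P,Q)\mapsto t(P/Q)$ on intervals $P\leq Q$, where $t$ is a character of $\BB$
with $t(I_n)=1$ for all $n$. They include the zeta and M\"obius functions, and
the transition functions between moments and free, boolean or monotone
cumulants. They now have a characterization that does not mention the lattice.

\begin{cor}\label{cor:semi}
The unitized semi-multiplicative functions are exactly the matrices, in the
basis of partitions, of the degree-preserving unshuffle automorphisms of $\NN$
that fix every $I_n$. Moreover, $P\leq Q$ if and only if $Q$ occurs in $f(P)$
for one such automorphism $f$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:aut} and Remark~\ref{rem:B}. We have
$\rho_t(I_n)=t(I_n)I_n$, and $\rho_t$ is unitriangular when all $t(I_n)$
equal $1$. The zeta function realizes every relation $P\leq Q$.
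\end{proof}

\begin{rem}
Two questions are not settled here. We have no closed-form basis of the space
$E$. Nor do we classify the Hopf automorphisms of $\NN$ that do not respect the
half-shuffles. These exist even among degree-preserving maps: the square of the
antipode sends $I_2[a]$ to $I_2[a]-I_2|a+a|I_2$. The unshuffle hypothesis in
Theorems~\ref{thm:aut} and~\ref{thm:univ} therefore cannot be omitted.
\end{rem}

\end{document}
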